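\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\chicen}{\chi_{\mathrm{cen}}}
\newcommand{\chilin}{\chi_{\mathrm{lin}}}
\DeclareMathOperator{\tw}{tw}

\title{\MakeUppercase{Linear versus centred colouring via ladders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex colouring is \emph{linear} if each path sees some colour exactly
once, and \emph{centred} if each connected subgraph does. The fewest colours
in such colourings of a graph $G$ are denoted by $\chilin(G)$ and
$\chicen(G)$. Bose, Dujmovi\'c, Houdrouge, Javarsineh, and Morin proved that
$k\times k$ pseudogrids have $\chilin\in\Omega(k)$, and deduced that
$\chicen(G)\in\tilde O(\chilin(G)^{10})$ for all $G$. Their proof combines the
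Lov\'asz Local Lemma with packing arguments and a case analysis. We give a
short deterministic proof that needs none of these. It rests on Hall's Theorem
and a single rerouting rule, and shows that $\chilin(G)\ge (k-2)/6$ whenever
$G$ has a $k\times k$ grid minor.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a colouring of the vertices of a graph $G$. A \emph{centre}
of a subgraph $F$ is a vertex of $F$ that shares its colour with no other
vertex of $F$. The colouring is \emph{centred} if all connected subgraphs of
$G$ have centres, and \emph{linear} if all paths in $G$, induced or not, have
centres. The \emph{centred chromatic number} $\chicen(G)$ and the \emph{linear
chromatic number} $\chilin(G)$ are the least numbers of colours in colourings
of these two kinds. The former is also known as the treedepth of $G$. Clearly
$\chilin(G)\le\chicen(G)$.

Linear colourings were studied by Cheilaris and T\'oth~\cite{CT}, who called
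them conflict-free colourings with respect to paths. Kun, O'Brien, Pilipczuk,
and Sullivan~\cite{KOPS} were the first to bound $\chicen$ by a polynomial in
$\chilin$. Their exponent, $190$, was lowered to $19$ by Czerwi\'nski, Nadara,
and Pilipczuk~\cite{CNP}. Kun et al.\ also conjectured that
$\chicen\le2\chilin$, but Hodor and Micek~\cite{HM} have recently constructed
graphs with $\chicen\in\Omega(\chilin^2/\log\chilin)$.

Both upper bounds pass through the Excluded Grid Theorem, so they need a lower
bound on $\chilin$ for graphs with a $k\times k$ grid minor. Kun et al.\
obtained $\Omega(\sqrt k)$. Bose, Dujmovi\'c, Houdrouge, Javarsineh, and
Morin~\cite{BDHJM} obtained $\Omega(k)$, which is the right order because the
grid itself has treedepth $O(k)$. The purpose of this paper is to give a
simple proof of their result, with an explicit constant.

\begin{thm}\label{main}
If $G$ has a $k\times k$ grid minor, and in particular if $G$ is a $k\times k$
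pseudogrid, then $\chilin(G)\ge (k-2)/6$.
\end{thm}

Their bound for general graphs follows by the same reduction as
in~\cite{CNP,BDHJM}, which we recall at the end.

\begin{thm}[\cite{BDHJM}]\label{general}
There is a constant $q$ such that every graph $G$ with $\chilin(G)=c\ge1$
satisfies $\chicen(G)\in O(c^{10}\log^q(c+1))$.
\end{thm}

For the unsubdivided grid, a short argument of Angel is recorded
in~\cite{BDHJM}. It uses Hamiltonian paths and does not extend to pseudogrids.
For pseudogrids, the only previous proof we know of is that of Bose et al.,
and we keep its overall plan. The idea of discarding rows and columns that
carry rare colours, and then visiting each remaining colour twice, is due to
Kun et al.~\cite{KOPS}. Discarding rare \emph{sets} of colours so that Hall's
Theorem applies, and collecting vertices by detours from a snake-like path,
are both taken from~\cite{BDHJM}.

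Most of the work in~\cite{BDHJM} goes into keeping the detours apart. There,
the vertices to be collected must be spread out in two dimensions. They are
found by a greedy round followed by a random round, which is analysed with a
packing lemma, the Local Lemma, and a second use of Hall's Theorem. They are
then covered by disjoint boxes, and a case analysis routes the path through
each box.

The new ingredient here is to treat the two directions of the grid
differently. We match colours to entire vertical \emph{ladders}. Each ladder
then hosts at most one detour, and detours cannot collide because the ladders
are disjoint. In the horizontal direction nothing has to be collected, since
the snake already passes through all the relevant vertices. This replaces
every step listed in the previous paragraph.

\section{Preliminaries}

Graphs are finite and simple, and $[n]:=\{1,\ldots,n\}$. A graph is
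\emph{subcubic} if its maximum degree is at most $3$. If $X$ is a subgraph or
a set of vertices, then $\varphi(X)$ is the set of colours that $\varphi$ uses
on $X$. The proof of Theorem~\ref{main} uses only the following two textbook
facts.

\begin{thm}[Hall; see {\cite[Theorem~2.1.2]{Diestel}}]\label{hall}
Consider a bipartite graph with parts $X$ and $Y$. If every $A\subseteq X$ has
at least $|A|$ neighbours in $Y$, then some matching covers $X$.
\end{thm}

\begin{lem}[see {\cite[Section~1.7]{Diestel}}]\label{subcubic}
If a subcubic graph $F$ is a minor of $G$, then some subgraph of $G$ is a
subdivision of $F$.
\end{lem}

The next three results are needed only to derive Theorem~\ref{general} from
Theorem~\ref{main}.

\begin{thm}\label{tools}
There are positive constants $K_1$, $K_2$, and $q$ for which the following
hold.
\begin{enumerate}
\item[(a)] \textup{(Chuzhoy and Tan~\cite{ChT})} For each integer $g\ge2$,
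every graph of treewidth at least $K_1g^9\log^q g$ has a $g\times g$ grid
minor.
\item[(b)] \textup{(Kun et al.~\cite[Theorem~4]{KOPS})} Every subcubic tree
$T$ has $\chicen(T)\le(\log_2 3)\chilin(T)$.
\item[(c)] \textup{(Czerwi\'nski et al.~\cite{CNP})} For positive integers $s$
and $t$, every graph $G$ with $\chicen(G)\ge K_2st$ has treewidth at least $s$
or has a subcubic tree $T$ with $\chicen(T)\ge t$ as a subgraph.
\end{enumerate}
\end{thm}

\section{The Linear Chromatic Number of Pseudogrids}

The \emph{$k\times k$ grid} has vertex set $[k]\times[k]$, with two vertices
adjacent when they are at Euclidean distance~$1$. A \emph{$k\times k$
pseudogrid} is obtained from it by splitting some vertices of degree $4$ into
two adjacent vertices of degree $3$, and then subdividing edges arbitrarily.
It therefore has a $k\times k$ grid minor, which is all we use about it.

Fix an integer $c\ge1$. The \emph{wall} $W_c$ is the subgraph of the
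$(6c+3)\times(6c+3)$ grid that has vertex set $[6c+2]\times[6c+3]$ and the
following edges between these vertices:
\begin{itemize}
\item all vertical edges, which form $6c+2$ paths called \emph{columns};
\item the \emph{rungs}, which join $(2j-1,y)$ to $(2j,y)$ for odd $y$; and
\item the \emph{links}, which join $(2j,y)$ to $(2j+1,y)$ for even $y$.
\end{itemize}
Each vertex meets at most one horizontal edge, so $W_c$ is subcubic.

Let $W$ be any subdivision of $W_c$. We keep the words column, rung, and link
for the corresponding paths of $W$. Draw $W$ in the plane, with the
subdivision vertices placed in order along the unit segments that they
subdivide. Each vertex of $W$ then has a \emph{height}, its second coordinate,
which is a real number between $1$ and $6c+3$.

For $j\in[3c+1]$, the \emph{ladder} $L_j$ consists of columns $2j-1$ and $2j$
of $W$ and all the rungs between them. The ladders are pairwise
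vertex-disjoint. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.38cm]
  \foreach \x in {1,3,7,9}
    \fill[yellow!30] (\x-0.2,0.6) rectangle (\x+1.2,15.4);
  \foreach \x in {1,...,10} \draw[gray] (\x,1)--(\x,15);
  \foreach \x in {1,3,5,7,9}
    {\foreach \y in {1,3,...,15} \draw[gray] (\x,\y)--(\x+1,\y);}
  \foreach \x in {2,4,6,8}
    {\foreach \y in {2,4,...,14} \draw[gray] (\x,\y)--(\x+1,\y);}
  \draw[blue!70!black,line width=1.8pt,line join=round]
    (2,2)--(3,2)--(3,5)--(4,5)--(4,2)--(5,2)--(5,3)--(6,3)--(6,2)--(7,2)
    --(7,3)--(8,3)--(8,2)--(9,2)--(9,8)--(8,8)--(8,9)--(7,9)--(7,8)--(6,8)
    --(6,9)--(5,9)--(5,8)--(4,8)--(4,9)--(3,9)--(3,8)--(2,8)--(2,14)
    --(3,14)--(3,15)--(4,15)--(4,14)--(5,14)--(5,15)--(6,15)--(6,14)
    --(7,14)--(7,11)--(8,11)--(8,14)--(9,14);
  \fill[red] (3,4.4) circle (3pt);
  \fill[red] (7.5,11) circle (3pt);
  \foreach \n in {1,...,5} \node at (2*\n-0.5,-0.3) {$L_{\n}$};
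  \foreach \y in {2,8,14} \node at (0.2,\y) {$\y$};
\end{tikzpicture}
\caption{Part of a wall, with the selected ladders shaded. The path follows
three tracks and turns in the two outermost selected ladders. It reaches each
red vertex by crossing that vertex's ladder on a different rung.}
\label{fig}
\end{figure}

\subsection{Proof Outline}

Given a colouring of $W$ with at most $c$ colours, we find a path with no
centre in three steps.
\begin{enumerate}
\item We select some ladders, and mark two vertices of each colour that occurs
on them. All marked vertices lie in different selected ladders.
\item We select some disjoint left-to-right paths, called tracks, so that any
colour occurring on one of them occurs on two.
\item We join the selected tracks into one path and reroute it, inside the
selected ladders, through the marked vertices.
\end{enumerate}
A colour on this path is repeated by Step~1 if it occurs on a selected ladder,
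and by Step~2 if it does not. Section~\ref{sec:frequent} gives the lemma
behind both selections, Section~\ref{sec:path} carries out Step~3, and
Section~\ref{sec:end} combines them.

\subsection{Subfamilies with Frequent Colours}\label{sec:frequent}

The following lemma is a one-dimensional counterpart of the row and column
deletion in~\cite{BDHJM}. Combined with Hall's Theorem, it is essentially the
Expansion Lemma used in kernelization (see~\cite{FLSZ}).

\begin{lem}\label{frequent}
Let $d\ge1$, and let $\mathcal X$ be a family of more than $dc$ subgraphs of a
graph that is coloured with at most $c$ colours. Then there is a non-empty
$\mathcal F\subseteq\mathcal X$ such that, for every non-empty set $A$ of
colours occurring on $\bigcup\mathcal F$, more than $d|A|$ members of
$\mathcal F$ contain a colour from $A$.
\end{lem}

\begin{proof}
Write $n(\mathcal F)$ for the number of colours on $\bigcup\mathcal F$. Choose
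an inclusion-minimal $\mathcal F\subseteq\mathcal X$ with
$|\mathcal F|>d\,n(\mathcal F)$. It exists because $\mathcal X$ satisfies this
inequality, and it is non-empty. Given $A$, let $\mathcal F'$ consist of the
members of $\mathcal F$ that contain no colour from $A$. Then
$\mathcal F'\ne\mathcal F$, so minimality gives
\[
  |\mathcal F'|\le d\,n(\mathcal F')\le d\,n(\mathcal F)-d|A|
  <|\mathcal F|-d|A|. \qedhere
\]
\end{proof}

\subsection{Finding a Path Through One Vertex per Ladder}\label{sec:path}

For even $h$ and odd $r$ in $[6c+3]$, let $U_j(h,r)$ be the path in $L_j$ that
runs vertically from $(2j-1,h)$ to height $r$, crosses the rung there, and
returns vertically to $(2j,h)$. Its endpoints do not depend on $r$.

Let $H:=\{2,8,14,\ldots,6c+2\}$. Given two ladders $L_a$ and $L_b$ with $a<b$,
and $h\in H$, the \emph{track} $T_h$ is the path from $(2a,h)$ to $(2b-1,h)$
formed by the links at height $h$ between $L_a$ and $L_b$ and the paths
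$U_j(h,h+1)$ for $a<j<b$. It meets $L_a\cup L_b$ only at its endpoints. All
its vertices have heights in $[h,h+1]$, so the $c+1$ tracks from $L_a$ to
$L_b$ are pairwise vertex-disjoint.

\begin{lem}\label{routing}
Let $Z$ be the union of at least two ladders, the leftmost being $L_a$ and the
rightmost $L_b$. Let $R$ be the union of one or more tracks from $L_a$ to
$L_b$. Suppose that $S\subseteq V(Z)$ has at most one vertex in each ladder
and none in $L_a\cup L_b$. Then $W$ contains a path $P$ with
\[
  S\subseteq V(P)\qquad\text{and}\qquad
  V(P)\setminus V(Z)=V(R)\setminus V(Z).
\]
\end{lem}

\begin{proof}
Write $R=\bigcup_{h\in I}T_h$ with $I\subseteq H$. Take these tracks from
bottom to top and join each to the next, alternately along column $2b-1$ and
column $2a$. The result is a path that contains $R$ and whose other vertices
lie in $L_a\cup L_b$.

Consider $v\in S$. Let $L_j$ be its ladder, so $a<j<b$, and let $y$ be its
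height. Choose $h\in I$ closest to $y$. Round $y$ to an odd integer $r$,
upwards if $y\ge h$ and downwards otherwise, with $r=y$ if $y$ is already an
odd integer. Then $|r-y|<2$, and $r\in[6c+3]$ because $1$ and $6c+3$ are odd.

The path $U_j(h,r)$ contains $v$. If $v$ is on a column, this holds because
$y$ lies between $h$ and $r$. If $v$ is on a rung, it holds because $r=y$.

The path $U_j(h,r)$ also avoids $T_{h'}$ for every $h'\in I\setminus\{h\}$.
Indeed, every number between $h$ and $y$ is at least as close to $h$ as to
$h'$, so its distance from $h'$ is at least $|h-h'|/2\ge3$. Hence every number
between $h$ and $r$ is at distance more than $1$ from $h'$, and so lies
outside $[h',h'+1]$.

Replacing the subpath $U_j(h,h+1)$ by $U_j(h,r)$ therefore gives a path
through $v$, and changes nothing outside $L_j\subseteq Z$. The vertices of $S$
lie in pairwise disjoint ladders, so we can make this replacement for all of
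them. The resulting path is $P$.
\end{proof}

\subsection{Wrapping Up}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varphi$ be a colouring of $G$ with $c<(k-2)/6$ colours. We must find a
path with no centre. Since $k\ge6c+3$, the wall $W_c$ is a minor of $G$. By
Lemma~\ref{subcubic}, $G$ contains a subdivision $W$ of $W_c$.

Apply Lemma~\ref{frequent} with $d=3$ to the $3c+1$ ladders of $W$. Call the
resulting ladders \emph{selected}, and let $Z$ be their union. For every
non-empty $A\subseteq\varphi(Z)$, at least $3|A|+1\ge2|A|+2$ selected ladders
contain a colour from $A$. In particular, the leftmost and rightmost selected
ladders, $L_a$ and $L_b$, are distinct, and at least $2|A|$ of the other
selected ladders contain a colour from $A$. By Theorem~\ref{hall}, we can
therefore match two copies of every colour in $\varphi(Z)$ to distinct
selected ladders other than $L_a$ and $L_b$, so that each matched ladder
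contains its colour. From each matched ladder take one vertex of that colour,
and call the resulting set $S$. Then $S$ contains two vertices of every colour
in $\varphi(Z)$.

Next apply Lemma~\ref{frequent} with $d=1$ to the $c+1$ tracks from $L_a$ to
$L_b$, and let $R$ be the union of the resulting tracks. Every colour in
$\varphi(R)$ occurs on at least two of these disjoint tracks, and hence on at
least two vertices of $R$.

Let $P$ be the path that Lemma~\ref{routing} gives for $Z$, $R$, and $S$, and
let $\alpha\in\varphi(P)$. If $\alpha\in\varphi(Z)$, then $\alpha$ occurs
twice in $S\subseteq V(P)$. Otherwise, all vertices of colour $\alpha$ lie
outside $Z$, so $P$ and $R$ have exactly the same vertices of colour $\alpha$.
Then $\alpha\in\varphi(R)$, so there are at least two such vertices. Thus $P$
has no centre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $g:=6c+3$. By Theorem~\ref{main}, $G$ has no $g\times g$ grid minor, so
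Theorem~\ref{tools}(a) gives $\tw(G)<s:=\lceil K_1g^9\log^q g\rceil$. A linear
colouring of $G$ restricts to a linear colouring of each subgraph, so by
Theorem~\ref{tools}(b) every subcubic tree $T\subseteq G$ has $\chicen(T)<2c$.
Theorem~\ref{tools}(c) with $t=2c$ now gives
$\chicen(G)<2K_2cs\in O(c^{10}\log^q(c+1))$.
\end{proof}

Any improvement to the exponent in Theorem~\ref{tools}(a) carries over
directly. For example, the exponent $6$ announced by Hajiaghayi~\cite{Haj}
would replace the exponent $10$ in Theorem~\ref{general} by $7$.

\begin{thebibliography}{9}

\bibitem{BDHJM}
P.~Bose, V.~Dujmovi\'c, H.~Houdrouge, M.~Javarsineh, and P.~Morin.
Linear versus centred chromatic numbers. arXiv:2205.15096, 2022.
Published as: Linear versus centred colouring via pseudogrids,
\emph{J. Graph Theory}, 2026.

\bibitem{CT}
P.~Cheilaris and G.~T\'oth.
Graph unique-maximum and conflict-free colorings.
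\emph{J. Discrete Algorithms}, 9(3):241--251, 2011.

\bibitem{ChT}
J.~Chuzhoy and Z.~Tan.
Towards tight(er) bounds for the excluded grid theorem.
\emph{J. Combin. Theory Ser. B}, 146:219--265, 2021.

\bibitem{CNP}
W.~Czerwi\'nski, W.~Nadara, and M.~Pilipczuk.
Improved bounds for the excluded-minor approximation of treedepth.
\emph{SIAM J. Discrete Math.}, 35(2):934--947, 2021.

\bibitem{Diestel}
R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{FLSZ}
F.~V. Fomin, D.~Lokshtanov, S.~Saurabh, and M.~Zehavi.
\emph{Kernelization: Theory of Parameterized Preprocessing}.
Cambridge University Press, 2019.

\bibitem{Haj}
M.~Hajiaghayi.
A polynomial-time sixth-power excluded grid theorem.
arXiv:2611.16755, 2026.

\bibitem{HM}
J.~Hodor and P.~Micek.
Superlinear separation between linear and centered colorings.
arXiv:2608.18620, 2026.

\bibitem{KOPS}
J.~Kun, M.~P. O'Brien, M.~Pilipczuk, and B.~D. Sullivan.
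Polynomial treedepth bounds in linear colorings.
\emph{Algorithmica}, 83(1):361--386, 2021.

\end{thebibliography}
\end{document}
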